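\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\diam}{\mathop{\mathrm{diam}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\begin{center}
{\bf\Large Twisted cohomology pairings of 3-manifolds;\\[2pt]
diagrammatic computation and optimal bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
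\end{center}

\begin{abstract}\noindent
Nosaka expressed the twisted cup product pairings of a link exterior in $S^3$ as sums over the crossings of a diagram.
We extend his formula to all compact oriented 3-manifolds, closed or with arbitrary boundary.
We then determine the size of these pairings: over all normed coefficients, the best bound for the pairing on a 2-class is exactly the Thurston norm of the class.
When the boundary is empty or toroidal, we also show that finite coefficients detect every class of positive Thurston norm, and that the best bound for the trilinear pairing is the hyperbolic volume divided by the volume of the regular ideal octahedron.
\end{abstract}

\begin{center}
{\bf Keywords}\\
Cup product, local coefficients, surgery diagram, quandle, Thurston norm, hyperbolic volume
\end{center}

\tableofcontents

\section{Introduction}
With constant coefficients, the cohomology ring of a 3-manifold is a coarse invariant; all knot exteriors have the same one. Local coefficients bring in the fundamental group. Let $Y$ be a compact oriented 3-manifold, and $f:\pi_1(Y)\to G$ a homomorphism. Right $G$-modules $M_1,\dots,M_n$, a $G$-invariant multilinear map $\psi:M_1\times\dots\times M_n\to A$, and a class $\mu\in H_n(Y,\partial Y;\Z)$ determine the {\it twisted pairing}
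\begin{equation}\label{pairing}
\PP_{\psi,\mu}(a_1,\dots,a_n)=\langle \psi_*(a_1\smile\dots\smile a_n),\mu\rangle\in A,
\qquad a_i\in H^1(Y,\partial Y;M_i).
\end{equation}
Two questions arise: how to compute it, and what it detects.

For $n=2$ and link exteriors in $S^3$, Nosaka \cite[Theorem 2.2]{N1} answered the first question. He identified $H^1(Y,\partial Y;M)$ with a group of colorings by the quandle $M\times G$ of \cite{IIJO}, and \eqref{pairing} with a sum over crossings of the type introduced in \cite{CJKLS}. In \cite{N2} he treated $n=3$ for hyperbolic links and certain prime knots. For other 3-manifolds, there are Trotter's algebraic formulas, which start from a presentation and its identities \cite{Tro}, Chen's evaluation of group 3-cocycles from surgery presentations \cite{Chen}, and Kayali's description of the untwisted triple product by Heegaard diagrams \cite{Kay}. Work on the second question has concentrated on comparisons with classical forms. For example, Nosaka \cite{N3} showed that the pairings from the abelianization of a knot group depend only on the $S$-equivalence class. They therefore cannot separate a knot of Alexander polynomial one from the unknot.

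This paper addresses both questions for every compact oriented 3-manifold. Theorem \ref{main1} gives a crossing formula for \eqref{pairing} with $n=2$, starting from any surgery diagram of $Y$. The weight of a crossing is Nosaka's weight together with one new term, which appears only under the surgery link. Theorem \ref{main2} gives the optimal bound
\[
|\PP_{\psi,\mu}(a,b)|\le \|\mu\|_T\,\|\psi\|\,\|a\|\,\|b\|
\]
for bounded classes with normed coefficients, where $\|\mu\|_T$ is the Thurston norm. The constant is attained for every $Y$ and every $\mu$. Thus the crossing sums of a knot diagram, in which no Seifert surface appears, determine the genus of the knot.

Two further results assume that $\partial Y$ is empty or consists of tori. A class of positive Thurston norm has a nonzero pairing with finite coefficients (Theorem \ref{main3}); in particular, Nosaka's forms for finite quandles detect the unknot. For $n=3$, the optimal constant is $\Vol(Y)/v_8$, where $v_8=3.66\ldots$ is the volume of the regular ideal octahedron (Theorem \ref{main4}).

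Several ideas in the proofs come from earlier work. The crossing formula is obtained by lifting to a central extension, as in Eisermann's treatment of cocycle invariants \cite{Eis}, and the use of racks for framed links is due to Fenn and Rourke \cite{FR}. The extremal cohomology class is a relative Berstein class; see \cite{DR,BCE} for its universality and \cite{Mon} for the bounded setting. Theorem \ref{main2} rests on Gabai's theorem on singular surfaces \cite{Gab} and on a duality argument in the manner of Bavard \cite{Bav}. Theorem \ref{main4} applies Thurston's smearing \cite[Chapter 6]{Th1} to octahedra; L\"oh and Plankl \cite{LP} studied a related norm built from cubes. What connects these ideas to \eqref{pairing} is that a product of two classes of degree one takes on a whole quadrilateral a value no larger than its bound on one triangle, and likewise for three classes on an octahedron.

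Section 2 contains the definitions and the statements, Section 3 gives examples, and Section 4 contains the proofs.

\medskip\noindent
{\bf Notation.} The 3-manifold $Y$ is compact, connected and oriented, and $\pi=\pi_1(Y)$. A right $G$-module is a local system in which transport along a loop $g$ is the action of $f(g)$. The abelian group $A$ has trivial action. We use $\delta k=k\circ\partial$ and the Alexander--Whitney product without signs. Homology is integral unless otherwise stated.

\section{Results; a crossing formula and its optimal bound}

\subsection{Preliminary; colorings of surgery diagrams}
Let $\Gamma\subset S^3$ be a finite spatial graph with oriented edges and no isolated vertices; circle components are allowed. Let $J$ be an oriented link disjoint from $\Gamma$. One of $\Gamma$ and $J$ may be empty. Take a diagram $D$ of $\Gamma\cup J$, and let $E$ be the exterior of $\Gamma\cup J$. We call $D$ a {\it surgery diagram} of the manifold $Y$ obtained from $E$ by Dehn filling along the blackboard longitudes of $J$. Every $Y$ has such a diagram. Indeed, fill $\partial Y$ with handlebodies, apply the Lickorish--Wallace theorem, move the spines of the handlebodies off the surgery solid tori, and adjust the framings by kinks.

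Arcs of $D$ end at undercrossings and at vertices. The Wirtinger meridian $\m_\alpha$ passes under the arc $\alpha$ from right to left, and we put $g_\alpha=f(\m_\alpha)$. At a crossing $\tau$, we write $\beta$ for the over-arc, $\alpha$ for the under-arc on its right, and $\gamma$ for the under-arc on its left. Then $\m_\gamma=\m_\beta^{-1}\m_\alpha\m_\beta$. The sign $\epsilon_\tau$ is $+1$ exactly when the under-strand runs from $\alpha$ to $\gamma$.

An {\it $M$-coloring} $\C$ over $f$ assigns a pair $(x_\alpha,d_\alpha)\in M^2$ to each arc, subject to two rules.
\begin{enumerate}
\item[(C1)] At each crossing, $x_\gamma=(x_\alpha-x_\beta)g_\beta+x_\beta+d_\beta$ and $d_\gamma=d_\alpha g_\beta$.
\item[(C2)] On the arcs of $\Gamma$ we have $d_\alpha=0$, and arcs meeting at a vertex have the same $x_\alpha$.
\end{enumerate}
These colorings form an abelian group $\Col_M(D_f)$. When $\Gamma$ is a link and $J=\emptyset$, it is the group of $(M\times G)$-colorings of \cite{N1}. A coloring defines affine bijections
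\[
T_\alpha:M\to M,\qquad T_\alpha(p)=(p-x_\alpha)g_\alpha+x_\alpha+d_\alpha .
\]
We call it {\it trivial} if some $m\in M$ is fixed by all the $T_\alpha$ and equals $x_\alpha$ for all arcs of $\Gamma$.

Given $\mu\in H_2(Y,\partial Y)$, let $\sum_e w_e\,e$ be its image under
\[
H_2(Y,\partial Y)\to H_2(E,\partial E)\xrightarrow{\ \partial\ }H_1(\partial E)\to H_1(\Gamma\cup J),
\]
where the first map comes from excision. Thus $w_e$ is the intersection number of $\mu$ with the meridian of the edge $e$, and these numbers determine $\mu$. Let $w_\tau$ be the number attached to the under-strand of $\tau$.

\begin{defn}\label{defQ}
Let $\psi:M\times M'\to A$ be bilinear and $G$-invariant. For $\C=(x,d)\in\Col_M(D_f)$ and $\C'=(x',d')\in\Col_{M'}(D_f)$, put
\[
W_\tau=\psi(x_\alpha-x_\gamma,\,x'_\beta)-\psi\bigl((x_\alpha-x_\beta)g_\beta,\,d'_\beta\bigr),
\qquad
\QQ_{\psi,\mu}(\C,\C')=\sum_\tau\epsilon_\tau w_\tau W_\tau .
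\]
\end{defn}
If $\beta$ belongs to $\Gamma$, then (C1) and invariance give $W_\tau=\psi(x_\alpha-x_\beta,\,x'_\beta(1-g_\beta^{-1}))$. This is the weight of \cite[Definition 2.1]{N1}.

\subsection{Statements of the theorems}

\begin{thm}\label{main1}
Let $D$ be a surgery diagram of any compact connected oriented 3-manifold $Y$.
\begin{enumerate}
\item[(i)] There is a surjective homomorphism $\Col_M(D_f)\to H^1(Y,\partial Y;M)$, $\C\mapsto[\C]$, whose kernel consists of the trivial colorings. If $\partial Y\ne\emptyset$, then
\[
\Col_M(D_f)\cong H^1(Y,\partial Y;M)\oplus M^{1+\#J}.
\]
\item[(ii)] For all $\mu\in H_2(Y,\partial Y)$ and all colorings,
\[
\QQ_{\psi,\mu}(\C,\C')=\PP_{\psi,\mu}([\C],[\C']).
\]
The same equality holds in $A\otimes R$ if $\mu$ has coefficients in an abelian group $R$.
\end{enumerate}
\end{thm}
Nosaka's theorem is the case where $\Gamma$ is a link, $J=\emptyset$ and $R=\Z$. By Poincar\'e duality, the choice $R=H_1(Y)$ recovers the whole class $\psi_*([\C]\smile[\C'])\in H^2(Y,\partial Y;A)$.

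We turn to the size of the pairing. A {\it normed $G$-module} is a real normed space on which $G$ acts by linear isometries. For a coloring with values in such a module, let $\diam\C\in[0,\infty]$ be the diameter of the smallest set that contains all the $x_\alpha$ and is invariant under all the $T_\alpha^{\pm1}$. For a cohomology class $a$, let $\|a\|\in[0,\infty]$ be the infimum of the supremum norms of the relative singular cocycles representing $a$. We will see that $\|a\|=\inf\{\diam\C\mid[\C]=a\}$. For $\mu\in H_n(Y,\partial Y)$, define
\[
\|\mu\|_\smile=\sup\bigl\{\,|\PP_{\psi,\mu}(a_1,\dots,a_n)|\ \big|\ \|\psi\|\le1,\ \|a_i\|\le1\,\bigr\}.
\]
The supremum ranges over all $f$, all normed modules, and all invariant real multilinear forms $\psi$, with their operator norm.

For a compact oriented surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of $\max(0,-\chi)$ over its components. The Thurston norm $\|\mu\|_T$ is the least $\chi_-$ of a properly embedded surface representing $\mu$. It is a seminorm \cite{Th2}.

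\begin{thm}\label{main2}
For every $Y$ and every $\mu\in H_2(Y,\partial Y)$, we have $\|\mu\|_\smile=\|\mu\|_T$. More precisely, for any surgery diagram, all bounded $\psi$ and all colorings of finite diameter satisfy
\[
|\QQ_{\psi,\mu}(\C,\C')|\le\|\mu\|_T\,\|\psi\|\,\diam\C\,\diam\C' .
\]
There is one normed $\pi$-module with one coloring $\C$ of diameter at most $1$ such that every $\mu$ admits an invariant $\psi$ with $\|\psi\|\le1$ and $\QQ_{\psi,\mu}(\C,\C)=\|\mu\|_T$.
\end{thm}

\begin{rem}
If $\|\mu\|_T>0$, the extremal module must have infinite dimension. In finite dimension, an affine action with a bounded orbit fixes the barycenter of the convex hull of that orbit. A bounded class then vanishes in $H^1(Y;M)$, so its products with relative classes are zero. Nonvanishing of the pairing, on the other hand, can be seen with finite coefficients.
\end{rem}

\begin{thm}\label{main3}
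Let $\mu\in H_2(Y,\partial Y)$.
\begin{enumerate}
\item[(i)] The form $\QQ_{\psi,\mu}$ vanishes for all $f,M,M',A,\psi$ if and only if $\mu$ is a sum of classes of singular spheres, discs and annuli with boundary in $\partial Y$.
\item[(ii)] Suppose that $\partial Y$ is empty or consists of tori, and that $\|\mu\|_T>0$. Then $\QQ_{\psi,\mu}\neq0$ for some choice in which $G$, $M=M'$ and $A$ are finite.
\end{enumerate}
\end{thm}

An embedded torus in $S^3$ separates, so it represents zero in $H_2(Y,\partial Y)$ when $Y$ is a link exterior. Also, a Seifert class of a nontrivial knot $K$ has Thurston norm $2g(K)-1$. Hence Theorems \ref{main2} and \ref{main3} give the following.

\begin{cor}
For a link exterior in $S^3$, the following are equivalent: $\|\mu\|_T=0$; all forms $\QQ_{\psi,\mu}$ vanish; all those with finite $G,M,M',A$ vanish. In particular, the last condition for a Seifert class characterizes the unknot. For a nontrivial knot $K$, the maximum of Nosaka's crossing sum over $\|\psi\|\le1$ and colorings of diameter at most $1$ is $2g(K)-1$.
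\end{cor}

For $n=3$, let $\Vol(Y)$ be the sum of the volumes of the hyperbolic pieces in the prime and torus decompositions of $Y$.

\begin{thm}\label{main4}
If $\partial Y$ is empty or consists of tori, then $\|[Y,\partial Y]\|_\smile=\Vol(Y)/v_8$, and the supremum is attained.
\end{thm}

\section{Examples of the crossing formula}

\begin{exa}[Lens spaces]
Let $\Gamma=\emptyset$, and let $J$ be an unknot with $p\geq 2$ positive kinks, each with $\beta=\alpha$. Take $G=1$ and $M=M'=A=R=\Z/p$, with $\psi$ the multiplication and $w=1$. Color the $i$-th arc by $(x,d)=(i,1)$. The $i$-th crossing has weight $-i$, so $\QQ_{\psi,\mu}(\C,\C)=-p(p-1)/2$. This is the familiar cup square of a lens space: it is $0$ for odd $p$ and $p/2$ for even $p$.
\end{exa}

\begin{exa}[The 3-torus]
Let $\Gamma=\emptyset$, and take the standard diagram of the Borromean rings $J=K_1\cup K_2\cup K_3$, with $K_i$ over $K_{i+1}$. Take $G=1$, integer coefficients, and $w=(0,0,1)$. Let $d$ be $1$ on $K_1$ and $0$ elsewhere, and let $d'$ be $1$ on $K_2$ and $0$ elsewhere. We can take $x=1$ on one arc of $K_2$ and $x=0$ on all other arcs. The component $K_3$ passes once under each arc of $K_2$, with weight $x_\beta$. Hence $\QQ_{\psi,\mu}(\C,\C')=\pm1$. The whole value comes from the second term of $W_\tau$.
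\end{exa}

\begin{exa}[An extremal coloring of the trefoil]
Let $G=PSL_2(\Z)$ act on $S=\mathbb{P}^1(\mathbb{Q})$, and put $(s_1,s_2,s_3)=(0,\infty,1)$. Send the three meridians of the positive trefoil to the conjugates $g_i$ of $z\mapsto z+1$ fixing $s_i$, so that $s_ig_{i+1}=s_{i+2}$. Let $M\subset\R[S]$ be the subspace with coefficient sum zero, with half of the $\ell^1$-norm. Then $x_i=s_i-s_1$ is a coloring of diameter $1$. Let $c\in\{0,\pm\frac12\}$ be half of the cyclic orientation of triples in $S$. By Lemma \ref{universal} below, $\psi(p-q,r-s)=c(q,p,r)-c(q,p,s)$ defines an invariant form, of norm $1$. We find
\[
\QQ_{\psi,\mu}(\C,\C)=\psi(x_2,x_3)-\psi(x_3,x_2)=2c(s_1,s_2,s_3)=\pm1 ,
\]
which realizes the bound $2g-1=1$.
\end{exa}

\section{Proofs of the theorems}

\subsection{Preliminary; relative cocycles and Adamson homology}\label{prelim}
In this subsection, $(V,V_0)$ is any CW pair with $V$ connected, and $\pi=\pi_1(V)$. Let $\widetilde V$ be the universal cover, with the right action $pg=g^{-1}p$, and let $\widetilde V_0$ be the preimage of $V_0$. Let $\Omega$ be the $\pi$-set obtained from $\widetilde V$ by collapsing each component of $\widetilde V_0$ to a point. These points form a subset $\Omega_0$, and $\pi$ acts freely on its complement.

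Cochains with coefficients in $M$ are equivariant singular cochains on $\widetilde V$. Since $\widetilde V$ is simply connected, a relative 1-cocycle has the form $\delta F$, where $F:\Omega\to M$ satisfies $F(pg)-F(qg)=(F(p)-F(q))g$. Equivalently, $F$ is equivariant for an affine action $m*g=mg+b(g)$ of $\pi$ on $M$. We call $F$ a {\it potential} of the class $[\delta F]$. This class is zero exactly when the affine action fixes a point $m$ such that $F=m$ on $\Omega_0$. In particular, the class depends only on the action and on $F|_{\Omega_0}$. For normed coefficients, the supremum norm of $\delta F$ is $\diam F(\Omega)$.

For a nonempty $\pi$-set $S$, let $C_n(S)$ be $\Z[S^{n+1}]$ modulo the {\it degenerate} tuples, those with two equal neighbors. With the simplicial boundary, this is a resolution of $\Z$. The homology $H_n(S;\pi)$ of its coinvariants is the Adamson homology. Any two equivariant maps $S\to S'$ induce the same map on it, by the prism homotopy. Put $\Delta(S)=\ker(\Z[S]\to\Z)$. We give $\Delta(S)\otimes\R$ half of the $\ell^1$-norm, so that its unit ball is the convex hull of the differences $p-q$.

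Sending a singular simplex to the tuple of its vertices defines
\[
v_*:H_n(V,V_0)\to H_n(\Omega;\pi)\qquad(n\ge2).
\]
Potentials $F_1,\dots,F_n$ extend linearly to equivariant maps $\Delta(\Omega)\to M_i$. Put $\Psi=\psi\circ(F_1\times\dots\times F_n)$. By the Alexander--Whitney formula, the pairing \eqref{pairing} is the value on $v_*\mu$ of the invariant cocycle
\begin{equation}\label{AW}
(p_0,\dots,p_n)\longmapsto\Psi(p_1-p_0,\ p_2-p_1,\dots,\ p_n-p_{n-1}).
\end{equation}
If $A=\R$, let $\Psi^{\rm alt}$ be the signed average of $\Psi$ over all permutations of its arguments. By graded commutativity, we may then replace \eqref{AW} by the alternating cocycle
\begin{equation}\label{alt}
\omega(p_0,\dots,p_n)=\Psi^{\rm alt}(p_1-p_0,\ p_2-p_0,\dots,\ p_n-p_0).
\end{equation}
To bound $\|\mu\|_\smile$ from above, it suffices by scaling to consider $\|\psi\|\le1$ and $\diam F_i(\Omega)\le1$. In that case,
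\begin{equation}\label{unit}
|\Psi^{\rm alt}(p_1-q_1,\dots,p_n-q_n)|\le1\qquad\text{for all }p_i,q_i\in\Omega .
\end{equation}

An equivariant map $\phi:\Omega\to S$ gives a class $u\in H^1(V,V_0;\Delta(S))$, with potential $p\mapsto\phi(p)-o$ for any $o\in S$. Over $\R$, this potential has diameter at most $1$. The next lemma is an explicit form of the universality in \cite[\S2.2]{BCE}.

\begin{lem}\label{universal}
Let $c:C_n(S)\to A$ be an invariant cocycle, $n\ge2$. Let $\psi_c$ be the restriction to $\Delta(S)^{\otimes n}$ of the linear map $p_1\otimes\dots\otimes p_n\mapsto c(o,p_1,\dots,p_n)$. Then $\psi_c$ is independent of $o$ and invariant, and $\PP_{\psi_c,\mu}(u,\dots,u)=c(\phi_*v_*\mu)$.
\end{lem}
\begin{proof}
An element $z\in\Delta(S)^{\otimes n}$ gives a cycle in $C_{n-1}(S)$, and the cone $(o,z)$ has boundary $z$. By acyclicity, $\psi_c(z)$ is the value of $c$ on any chain with boundary $z$. This proves independence and invariance. Modulo degenerate tuples, $(p_1-p_0)\otimes\dots\otimes(p_n-p_{n-1})$ equals $\partial(p_0,\dots,p_n)$. Hence the cocycle \eqref{AW} is $\phi^*c$.
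\end{proof}

\begin{lem}\label{kernel}
The kernel of $v_*:H_2(V,V_0)\to H_2(\Omega;\pi)$ is generated by the classes of singular spheres, discs and annuli with boundary in $V_0$.
\end{lem}
\begin{proof}
Write $\Delta=\Delta(\Omega)$. Consider the complex
\[
C_3(\widetilde V,\widetilde V_0)\to C_2(\widetilde V,\widetilde V_0)\to C_1(\widetilde V,\widetilde V_0)\to\Delta\to0 ,
\]
in which a path is sent to the difference of its ends. Its first three terms are free $\Z[\pi]$-modules. As $\widetilde V$ is simply connected, it is exact at $C_1$ and at $\Delta$, and its homology $H_2(\widetilde V,\widetilde V_0)$ at $C_2$ is generated by spheres and discs. Therefore $H_1(\pi;\Delta)$ is the quotient of $H_2(V,V_0)$ by the classes of spheres and discs.

Next, consider the exact sequence $0\to K\to C_1(\Omega)\to\Delta\to0$, where $K=C_2(\Omega)/\partial C_3(\Omega)$. The group $H_2(\Omega;\pi)$ is the kernel of $K_\pi\to C_1(\Omega)_\pi$. The vertex map lies over the identity of $\Delta$, so $v_*$ is induced by the connecting map $H_1(\pi;\Delta)\to K_\pi$. The kernel of the latter is the image of $H_1(\pi;C_1(\Omega))$.

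By Shapiro's lemma, this image is generated by the cycles $(q-p)\otimes[g]$, where $g$ fixes both $p$ and $q$. If $g\ne1$, then $p,q\in\Omega_0$. A path from the component $p$ to the component $q$, its translate by $g$, and paths inside $p$ and $q$ bound a singular rectangle in $\widetilde V$. This rectangle projects to an annulus representing $\pm(q-p)\otimes[g]$. Conversely, every singular annulus lifts to such a rectangle, possibly with $g=1$ or $p=q$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Place the base point above the diagram. Push $\Gamma\cup J$ vertically upwards to $\Gamma^+\cup J^+\subset\partial E$. The curves $J^+$ are blackboard longitudes, so they bound a union $B$ of meridian discs of the filling solid tori. Choose a point $p_\alpha$ on the push-off of each arc. The straight path from the base point specifies a lift $\tilde p_\alpha$ to the universal cover of $E$, and to that of $Y$. We record how three kinds of paths lift.
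\begin{enumerate}
\item[(a)] The segment from $p_\alpha$ to $p_\gamma$ under a crossing lifts to a path from $\tilde p_\alpha$ to $\tilde p_\gamma\m_\beta^{-1}$.
\item[(b)] The segment from $p_\alpha$ to $p_{\alpha'}$ through a vertex lifts to a path from $\tilde p_\alpha$ to $\tilde p_{\alpha'}$. A closed arc lifts to a loop.
\item[(c)] The meridian circle at $p_\alpha$, for an arc of $\Gamma$, lifts to a path from $\tilde p_\alpha$ to $\tilde p_\alpha\m_\alpha^{-1}$.
\end{enumerate}
These paths generate the fundamental groupoid of $\partial Y\cup J^+$ on the points $p_\alpha$.

\begin{proof}[Proof of (i)]
An affine map is determined by its linear part and one value. For a coloring, both $T_\beta\circ T_\alpha$ and $T_\gamma\circ T_\beta$ send $x_\alpha$ to $x_\gamma+d_\gamma$, so they agree. The product of the maps $T_\alpha^{\pm1}$ around a vertex has trivial linear part and fixes the common color, so it is the identity. The product along a blackboard longitude of $J$ also has trivial linear part, and by (C1) it fixes the color $x$ of the initial arc. Hence $m*\m_\alpha=T_\alpha(m)$ defines an affine action of $\pi$.

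By (a)--(c), the assignment $\tilde p_\alpha\mapsto x_\alpha$ extends to an equivariant locally constant map $F$ on the preimage of $\partial Y\cup B$ in $\widetilde Y$. Conversely, an affine action and such a map $F$ give a coloring, by $x_\alpha=F(\tilde p_\alpha)$ and $d_\alpha=x_\alpha*\m_\alpha-x_\alpha$. These constructions are additive and mutually inverse.

Extend $F$ equivariantly to $\widetilde Y$, and put $[\C]=[\delta F]$. The lifts of each disc of $B$ are permuted freely, so the value of $F$ on one lift can be chosen at will. By \S\ref{prelim}, the map $\C\mapsto[\C]$ is therefore onto, and its kernel consists of the trivial colorings. If $\Gamma\ne\emptyset$, evaluate $x$ on one arc of $\Gamma$ and on one arc of each component of $J$. This homomorphism to $M^{1+\#J}$ is bijective on the kernel, which gives the splitting.
\end{proof}

In this construction, the values of $F$ on free orbits can be chosen in any given nonempty invariant set. Thus a coloring $\C$ has a potential of diameter at most $\diam\C$, and a potential $F$ gives a coloring of the same class with diameter at most $\diam F(\Omega)$. In particular, $\|a\|=\inf\{\diam\C\mid[\C]=a\}$.

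\begin{proof}[Proof of (ii)]
Let $\mathcal H=M\times M'\times A$ be the group with product
\[
(p,p',s)(q,q',t)=(p+q,\ p'+q',\ s+t+\psi(p,q')).
\]
The group $G$ acts on it by the automorphisms $(p,p',s)^g=(pg,p'g,s)$. For $P=(p,p',s)$ and $Q=(q,q',t)$, put
\[
\kappa(P,Q)=t-s-\psi(q-p,q').
\]
This is minus the last coordinate of $PQ^{-1}$. Hence $\kappa$ is preserved by every map of the form $P\mapsto P^gU$ with $g\in G$ and $U\in\mathcal H$. Expanding gives
\begin{equation}\label{curv}
\kappa(P_1,P_2)-\kappa(P_0,P_2)+\kappa(P_0,P_1)=\psi(p_1-p_0,\ p'_2-p'_1).
\end{equation}

Put $\hat x_\alpha=(x_\alpha,x'_\alpha,0)$ and $\hat d_\alpha=(d_\alpha,d'_\alpha,0)$, and lift $T_\alpha\times T'_\alpha$ to
\[
\hat T_\alpha(P)=(P\hat x_\alpha^{-1})^{g_\alpha}\,\hat d_\alpha\,\hat x_\alpha .
\]
These maps commute with multiplication by the central subgroup $A$. At a crossing, write $\hat T_\beta(\hat x_\alpha)=(x_\gamma,x'_\gamma,s)$. Compare the last coordinates in $\hat T_\beta(\hat x_\alpha)\hat x_\beta^{-1}=(\hat x_\alpha\hat x_\beta^{-1})^{g_\beta}\hat d_\beta$ to get
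\[
s-\psi(x_\gamma-x_\beta,x'_\beta)=-\psi(x_\alpha-x_\beta,x'_\beta)+\psi\bigl((x_\alpha-x_\beta)g_\beta,d'_\beta\bigr).
\]
Thus $s=-W_\tau$, that is,
\begin{equation}\label{defect}
\hat T_\beta^{-1}(\hat x_\gamma)=(x_\alpha,x'_\alpha,W_\tau).
\end{equation}
Moreover,
\[
\hat T_\beta(\hat T_\alpha(\hat x_\alpha))=\hat T_\beta(\hat d_\alpha\hat x_\alpha)=\hat d_\gamma\hat T_\beta(\hat x_\alpha)=\hat T_\gamma(\hat T_\beta(\hat x_\alpha)).
\]
A map $P\mapsto P^gU$ is determined by $g$ and one value, so the $\hat T_\alpha$ satisfy the crossing relations. They satisfy the vertex relations because the maps at a vertex fix the common point $\hat x_\alpha$. We obtain a right action of $\pi_1(E)$ on $\mathcal H$.

Let $F,F'$ be the potentials from the proof of (i). Choose an equivariant function $\hat F:\widetilde E\to\mathcal H$ that lifts $(F,F')$ and has $\hat F(\tilde p_\alpha)=\hat x_\alpha$. To a path from $p$ to $q$ in $\widetilde E$, assign $\kappa(\hat F(p),\hat F(q))$. This descends to a cochain $k\in C^1(E;A)$. By \eqref{curv}, $\delta k$ is the restriction to $E$ of the cocycle $\theta=\psi_*(\delta F\smile\delta F')$.

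Since $\theta$ vanishes on $\partial Y\cup B$, the cochain $k$ is a cocycle on $\partial Y\cup J^+$. By \eqref{defect}, its value on a segment of type (a) is $W_\tau$. On paths of types (b) and (c) it is zero. The meridians of $\Gamma$ generate the kernel of the split surjection $H_1(\partial Y\cup J^+)\to H_1(\Gamma\cup J)$. Therefore $k$ has the value $\sum\epsilon_\tau w_\tau W_\tau$ on every cycle of $\partial Y\cup J^+$ with image $\sum w_ee$.

Finally, $Y$ is obtained from $E\cup B$ by attaching 3-cells. So $\mu$ is represented by the sum of a chain in $B$ and a chain $z$ in $E$ with $\partial z\subset\partial Y\cup J^+$. The image of $\partial z$ is $\sum w_ee$ by definition. We conclude that
\[
\theta(\mu)=\theta(z)=k(\partial z)=\sum_\tau\epsilon_\tau w_\tau W_\tau .
\]
The argument applies to chains with coefficients in any $R$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
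We use Gabai's theorem \cite[Corollary 6.18]{Gab} in the following form: for every compact oriented 3-manifold $Y$, and every map $(\Sigma,\partial\Sigma)\to(Y,\partial Y)$ from a compact oriented surface,
\begin{equation}\label{gabai}
\|[\Sigma]\|_T\le\chi_-(\Sigma).
\end{equation}
By Lemma \ref{kernel}, it follows that $\|\cdot\|_T$ vanishes on $\ker v_*$.

\begin{proof}[The upper bound]
Assume \eqref{unit}. The cocycle \eqref{alt} satisfies
\[
\omega(p,q,r)+\omega(p,r,s)=\Psi^{\rm alt}(r-p,\ s-q),
\]
so its absolute value on a quadrilateral is at most $1$. A $2m$-gon is a union of $m-1$ quadrilaterals. Hence $|\omega|\le m-1$ on every alternating chain whose boundary is a $2m$-gon in $\Omega$.

Let $\Sigma$ be a component of a surface representing $\mu$. It suffices to show $|\omega(v_*[\Sigma])|\le\chi_-(\Sigma)$. Spheres and discs give zero by Lemma \ref{kernel}. If $\Sigma$ is any other surface with boundary, cut it along $m=1-\chi(\Sigma)$ arcs into a disc, and lift the disc to $\widetilde Y$. Each segment of $\partial\Sigma$ in the boundary of this disc becomes one point of $\Omega$. We obtain a $2m$-gon, and the bound $-\chi(\Sigma)$.

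If $\Sigma$ is closed of genus $g\ge1$, its standard $4g$-gon gives the bound $1-\chi(\Sigma)$. Applied to a connected cover of degree $k$, this gives $k\,|\omega(v_*[\Sigma])|\le1-k\chi(\Sigma)$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Attainment]
We claim that the $\ell^1$-seminorm of $v_*\mu$ in the homology of $C_*(\Omega)_\pi\otimes\R$ is at least $2\|\mu\|_T$. By rational approximation, it suffices to take an integral cycle $z=\sum_{i=1}^t\pm\sigma_i$ representing $k\,v_*\mu$, with $k>0$ and nondegenerate triples $\sigma_i$, and to prove $t\ge2k\|\mu\|_T$.

Regard the points of $\Omega$ as path connected subsets of $\widetilde Y$. For one representative $(p,q)$ of each orbit of nondegenerate pairs, choose a path from $p$ to $q$. Realize each nondegenerate side of each $\sigma_i$ by a translate of the chosen path. Join these paths into a loop by paths inside the vertices of $\sigma_i$; a degenerate side is also realized inside its vertex. Fill the loop by a singular disc in $\widetilde Y$.

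Since $z$ is a cycle, the nondegenerate sides cancel in pairs modulo $\pi$. Paired sides project to the same path in $Y$. Gluing the $t$ discs along them gives a map to $Y$ from a compact oriented surface. Each boundary circle maps either into $\partial Y$ or to one interior point. Cap the circles of the second kind by constant discs, and call the result $\Sigma$.

A component made from $t_0$ discs involves at most $3t_0/2$ gluings, so its Euler characteristic is at least $-t_0/2$. Thus $\chi_-(\Sigma)\le t/2$. The vertex chain of the $i$-th disc has the same boundary as $\sigma_i$, so acyclicity gives $v_*[\Sigma]=[z]$. Therefore $[\Sigma]-k\mu\in\ker v_*$, and \eqref{gabai} gives $k\|\mu\|_T=\|[\Sigma]\|_T\le t/2$. This proves the claim.

By the Hahn--Banach theorem, there is an invariant real 2-cocycle $c$ on $\Omega$ with $|c|\le\frac12$ on all triples and $c(v_*\mu)=\|\mu\|_T$. Apply Lemma \ref{universal} with $S=\Omega$. The choice $o=q$ gives
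\[
\psi_c(p-q,r-s)=c(q,p,r)-c(q,p,s),
\]
so $\|\psi_c\|\le1$ on $\Delta(\Omega)\otimes\R$. The class $u$ does not depend on $\mu$, and it is represented by a coloring $\C$ of diameter at most $1$. Theorem \ref{main1} now gives $\QQ_{\psi_c,\mu}(\C,\C)=\|\mu\|_T$.
\end{proof}

\subsection{Reduction to geometric pieces}
Suppose that $\partial Y$ is empty or consists of tori. Let $\mathcal T$ be the union of the spheres and tori of the prime and JSJ decompositions. Cut along $\mathcal T$, and cap the boundary spheres of each component $N^\circ$ by balls. We call the resulting manifolds $N$ the {\it pieces}. Each $\pi_N=\pi_1(N)$ injects into $\pi$. By geometrization, $N$ is Seifert fibered or has hyperbolic interior of finite volume. By excision, a class $\mu\in H_n(Y,\partial Y)$ with $n=2,3$ induces classes $\mu_N\in H_n(N,\partial N)$.

\begin{lem}\label{cut}
We have $\|\mu\|_\smile\le\sum_N\|\mu_N\|_\smile$.
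\end{lem}
\begin{proof}
Take $\|\psi\|\le1$ and potentials $F_i$ of diameter at most $1$. Replace each $M_i$ by its bidual, and $\psi$ by its Arens extension, defined by iterated weak$^*$ limits. The extension is invariant and has the same norm, and the value of the pairing is unchanged.

The weak$^*$ closed convex hull $K_i$ of $F_i(\Omega)$ is compact, invariant under the affine action, and of diameter at most $1$. The stabilizer of a component of the preimage of $\mathcal T$ is abelian, so it fixes a point of $K_i$ by the Markov--Kakutani theorem. We can therefore redefine $F_i$ equivariantly on these components so that it is constant on each, with values in $K_i$. This does not change its class.

Now $\delta F_i$ vanishes on $\mathcal T\cup\partial Y$, so the pairing is the sum of the pairings on the pairs $(N^\circ,\partial N^\circ)$. Extend the potentials by constants over the capping balls. The term for $N$ is then at most $\|\mu_N\|_\smile$ in absolute value.
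\end{proof}

\subsection{Proof of Theorem \ref{main3}}
If $v_*\mu=0$, all pairings on $\mu$ vanish by \eqref{AW}. Otherwise, apply Lemma \ref{universal} to the quotient map $c:C_2(\Omega)\to(C_2(\Omega)/\partial C_3(\Omega))_\pi$ to obtain a nonzero pairing. So (i) follows from Lemma \ref{kernel}.

For (ii), we need three known facts about profinite completions. In the first two, $N$ is a hyperbolic piece with cusp subgroups $P_i$.
\begin{enumerate}
\item[(F1)] The groups $\pi_N$ and $P_i$ are good; that is, their cohomology with finite coefficients agrees with that of their profinite completions. Moreover, $\pi_N$ induces the full profinite topology on each $P_i$. See \cite[\S5.2]{AFW} and \cite[Theorem 6.21]{Wil}.
\item[(F2)] If $g\in\widehat{\pi_N}$ and $\widehat P_i\cap g\widehat P_jg^{-1}\ne1$, then $i=j$ and $g\in\widehat P_i$ \cite[Lemma 4.5]{WZ2}.
\item[(F3)] The group $\pi$ induces the full profinite topology on the group of every piece. For irreducible manifolds, this is part of the efficiency of the JSJ decomposition \cite[Theorem A]{WZ1}; see \cite{BF} for the case with boundary. The general case follows because free factors are retracts.
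\end{enumerate}
By Theorem \ref{main2} and Lemma \ref{cut}, some piece $N$ has $\|\mu_N\|_T>0$. We first find a nonzero pairing on $\mu_N$ with a finite module $M_0$ and values in some $\Z/m$.

\medskip\noindent
{\it The Seifert case.} Some finite cover $N'$ of $N$ is an oriented circle bundle over a compact oriented surface $\Sigma$, where $\Sigma$ is a sphere, a disc, an annulus, or has positive genus. The transfer $\mu'$ of $\mu_N$ has positive Thurston norm by \eqref{gabai}. This excludes the first three bases, for which the norm vanishes identically.

The Poincar\'e dual of $\mu'$ is nonzero on the fiber. Otherwise it would be pulled back from $\Sigma$, and $\mu'$ would be represented by vertical annuli and tori. Thus $\mu'$ projects to $k[\Sigma,\partial\Sigma]$ with $k\ne0$. Take $m>|k|$, and pull back two classes of $H^1(\Sigma,\partial\Sigma;\Z/m)$ whose product is $1$. Shapiro's lemma turns them into classes on $(N,\partial N)$ with coefficients in the permutation module $M_0=(\Z/m)[\pi_1(N')\backslash\pi_N]$. For the standard inner product, their pairing on $\mu_N$ is $k\ne0$.

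\medskip\noindent
{\it The hyperbolic case.} For a finite quotient $G$ of $\pi_N$, let $G_i$ be the image of $P_i$. Let $\mathbf V_G$ be the pair formed by the mapping cylinder of $\bigsqcup_i BG_i\to BG$ and its subspace $\bigsqcup_i BG_i$. Let $\mu_G\in H_2(\mathbf V_G)$ be the image of $\mu_N$. By (F1) and the five lemma,
\[
\varinjlim_G H^2(\mathbf V_G;\Z/p)\cong H^2(N,\partial N;\Z/p)
\]
for every prime $p$. Since $\mu_N$ is a nonzero element of a free abelian group, it follows that $\mu_{G'}\ne0$ for some finite quotient $G'$.

Spheres and discs in $\mathbf V_G$ are null-homologous. The class of an annulus is determined, naturally in $G$, by an element of the finite set
\[
R_G=\{(i,j,s,g)\mid s\in G_i,\ g\in G,\ g^{-1}sg\in G_j\},
\]
which records one boundary loop and a spanning arc. This class is zero if $s=1$, and also if $i=j$ and $g\in G_i$. By (F2), every element of $\varprojlim R_G$ has one of these two forms. Because the sets are finite, there is a quotient $G$ above $G'$ such that $R_G$ and $\varprojlim R_G$ have the same image in $R_{G'}$. All annulus classes of $\mathbf V_G$ then vanish in $\mathbf V_{G'}$, while $\mu_G$ does not. Hence $v_*\mu_G\ne0$ by Lemma \ref{kernel}.

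The set $\Omega$ of the pair $\mathbf V_G$ admits equivariant maps to and from the finite set $S=G\sqcup\bigsqcup_i G_i\backslash G$. So $v_*\mu_G$ remains nonzero in $H_2(S;G)$. As $C_2(S)_G$ is finitely generated, an invariant cocycle with values in some $\Z/m$ detects this class. Lemma \ref{universal} gives the desired pairing, with $M_0=\Delta(S)\otimes\Z/m$.

\medskip\noindent
{\it Extension to $Y$.} By (F3), there is a finite quotient $f:\pi\to G$ such that $\pi_N$ acts on $M_0$ through $f(\pi_N)$. Let $M$ be the module induced from $f(\pi_N)$ to $G$. It is a direct sum of translates of $M_0$, and the orthogonal sum of the translated forms is $G$-invariant. Regard our two classes as having coefficients in $M\supset M_0$. Represent them by cocycles that also vanish on the capping balls, and extend by zero through
\[
H^1(N^\circ,\partial N^\circ;M)\subset H^1(Y,\mathcal T\cup\partial Y;M)\to H^1(Y,\partial Y;M).
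\]
The pairing of the extended classes on $\mu$ equals the original pairing on $\mu_N$. Theorem \ref{main1} completes the proof. \qed

\subsection{Proof of Theorem \ref{main4}}
In this subsection we use alternating real chains $C_*^{\rm alt}$. An {\it octahedron} is a chain
\[
O=\sum_{i\in\Z/4}(q,p,r_i,r_{i+1}),
\]
whose six vertices need not be distinct. Its boundary consists of the eight triangles $(p,r_i,r_{i+1})$ and $-(q,r_i,r_{i+1})$. For the cocycle \eqref{alt}, and for any alternating invariant 3-cocycle $c$, expansion gives
\begin{align}
\omega(O)&=\Psi^{\rm alt}(p-q,\ r_1-r_3,\ r_2-r_4),\label{oct1}\\
c(O)&=\psi_c(p-q,\ r_1-r_3,\ r_2-r_4).\label{oct2}
\end{align}
For the second identity, take $o=q$ in Lemma \ref{universal}.

Let $\vol$ be the signed volume of geodesic tetrahedra with vertices in $\overline{\Hy}{}^3$. It is an alternating cocycle, bounded by $v_3=1.01\ldots$. If $N$ is a hyperbolic piece, $\widetilde N$ is the complement of a family of open horoballs in $\Hy^3$. Identifying each horosphere with its center embeds the set $\Omega$ of $(N,\partial N)$ in $\overline{\Hy}{}^3$. Straightening \cite[Chapter 6]{Th1} gives
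\begin{equation}\label{straight}
\vol(v_*[N,\partial N])=\Vol(N).
\end{equation}

The next estimate underlies D.~Thurston's bound for the volume of a link by its crossing number; see \cite{Ada}. We include a proof that allows singular octahedra.

\begin{lem}\label{octvol}
Every octahedron in $\overline{\Hy}{}^3$ satisfies $|\vol(O)|\le v_8$.
\end{lem}
\begin{proof}
Exchanging $p$ and $q$ changes the sign, so an upper bound suffices. If at most three of the four tetrahedra have positive volume, then $\vol(O)\le3v_3<v_8$. Otherwise, their dihedral angles $\theta_i\in(0,\pi)$ at the edge $pq$ add up to a multiple of $2\pi$, and hence to $2\pi$.

Each tetrahedron lies in an ideal one with the same angle at the complete geodesic through $p$ and $q$. By \cite[Chapter 7]{Th1}, its volume is therefore at most
\[
\max_{\eta+\zeta=\pi-\theta_i}\bigl(\Lambda(\theta_i)+\Lambda(\eta)+\Lambda(\zeta)\bigr)
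=\Lambda(\theta_i)+2\Lambda\bigl((\pi-\theta_i)/2\bigr)=2\Lambda(\theta_i/2),
\]
where $\eta,\zeta\geq0$ and $\Lambda$ is the Lobachevsky function. Since $\Lambda$ is concave on $[0,\pi/2]$, the sum is at most $8\Lambda(\pi/4)=v_8$.
\end{proof}

\begin{proof}[The upper bound]
By Lemma \ref{cut}, we may consider a single piece $N$. The norm $\|[N,\partial N]\|_\smile$ is at most the relative simplicial volume, which is zero if $N$ is Seifert fibered \cite[\S6.5]{Th1}. So let $N$ be hyperbolic.

The group $\pi_N$ is torsion-free, and no nontrivial element fixes two points of $\Omega$. Hence $C_n^{\rm alt}(\Omega)$ is a free $\R[\pi_N]$-module for $n\ge1$. Both $C^{\rm alt}_{*+1}(\Omega)$ and $C_{*+1}(\widetilde N,\partial\widetilde N;\R)$ are then free resolutions of $\Delta(\Omega)\otimes\R$. It follows that the third homology of $C_*^{\rm alt}(\Omega)_{\pi_N}$ is spanned by $v_*[N,\partial N]$.

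Choose an equivariant Borel map $\rho:\Hy^3\to\Omega$ that sends each closed horoball to its center, and sends a bounded fundamental domain of the remaining set to one of its points. Let $O_t\subset\Hy^3$ be positively oriented regular octahedra, with vertices at distance $t$ along six fixed rays from a common center. Using the invariant probability measure on $\pi_N\backslash\mathrm{Isom}^+(\Hy^3)$, define
\[
z_t=\int\rho(gO_t)\,dg\ \in\ C_3^{\rm alt}(\Omega)_{\pi_N}.
\]
Outside a compact set, $gO_t$ lies in one horoball and the integrand is zero. So the integrand takes finitely many values, and $z_t$ is a finite convex combination of octahedra. Each face of $O_t$ is equilateral, so an orientation-preserving isometry exchanges two of its vertices and fixes the third. By right invariance of the measure, the average of that face equals its own negative. Thus $z_t$ is a cycle.

As a point moves along a geodesic ray, its image under $\rho$ converges to the end of the ray. Indeed, $\rho$ moves points outside the horoballs a bounded distance. The ray eventually leaves any horoball not centered at its end, and in the ball model only finitely many horoballs exceed any given diameter. Volume is continuous at nondegenerate ideal tetrahedra, so $\vol(\rho(gO_t))\to v_8$ for every $g$. By dominated convergence, $\vol(z_t)\to v_8$.

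By \eqref{straight}, $[z_t]=(\vol(z_t)/\Vol(N))\,v_*[N,\partial N]$. Under the normalization \eqref{unit}, the identity \eqref{oct1} gives $|\omega(z_t)|\le1$. Letting $t\to\infty$, we obtain $|\omega(v_*[N,\partial N])|\le\Vol(N)/v_8$.
\end{proof}

\begin{proof}[Attainment]
Cut $\widetilde Y$ along the preimage of $\mathcal T$, and call the components over hyperbolic pieces {\it blocks}. Each block $X$ is a copy of $\Hy^3$ with open horoballs and balls removed. Since $\widetilde Y$ is simply connected, each component of $\widetilde Y\setminus\mathrm{int}\,X$ meets $X$ in exactly one component of $\partial X$. Let $\pr_X$ be the identity on $\mathrm{int}\,X$, and let it send each such component to the center of the corresponding horoball or ball. This defines a map from the set $\Omega$ of $(Y,\partial Y)$ to $\overline{\Hy}{}^3$. Put
\[
c=\sum_X\pr_X^*\vol .
\]
We show that this sum is finite on each tuple, and that $|c(O)|\le v_8$ for every octahedron.

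Fix six labeled points of $\Omega$. Call a block {\it active} if $\pr_X$ takes at least four values on them. Only active blocks contribute. Suppose that $X_1\ne X_2$ are both active. Let $U_1$ be the component of $\widetilde Y\setminus\mathrm{int}\,X_1$ containing $X_2$, and define $U_2$ symmetrically. Then $U_1\cup U_2=\widetilde Y$. As $\pr_{X_j}$ is constant on $U_j$, each $U_j$ contains at most three of the six points. Hence $U_1$ and $U_2$ contain complementary triples, and the fibers of $\pr_{X_j}$ are its triple and three singletons. In particular, the triple is determined by $X_j$ alone. Three triples cannot be pairwise complementary, so at most two blocks are active. Thus $c$ is a well-defined invariant alternating cocycle.

Let the six points be the vertices of $O$. If at most one block is active, Lemma \ref{octvol} gives $|c(O)|\le v_8$. If two are active, each $\pr_{X_j}(O)$ is an integer multiple of one tetrahedron. The face spanned by the three singleton values is the image of at most one face of $O$, so the multiple is $0$ or $\pm1$. In this case $|c(O)|\le2v_3<v_8$. By \eqref{oct2}, we conclude that $\|\psi_c\|\le v_8$.

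Finally, triangulate $Y$ with $\mathcal T$ as a subcomplex. The map $\pr_X$ collapses every simplex not contained in $X$. So \eqref{straight}, applied to each hyperbolic piece, gives $c(v_*[Y,\partial Y])=\Vol(Y)$. By Lemma \ref{universal}, the form $\psi=\psi_c/v_8$ satisfies
\[
\PP_{\psi,[Y,\partial Y]}(u,u,u)=\Vol(Y)/v_8 ,
\]
with $\|\psi\|\le1$ and $\|u\|\le1$.
\end{proof}

\end{document}
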